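\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[round,authoryear]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Eq}{\mathscr{E}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\ee}{\boldsymbol{\epsilon}}
\newcommand{\bv}{\mathbf{b}}
\newcommand{\tv}{\mathbf{t}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\hb}{\hat{\boldsymbol{\beta}}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\dpi}{\,\mathrm{d}\pi_c}

\title{A Short Proof of the Near-Optimality of Ridge Regression for
Dense Signals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a linear model with Gaussian predictors, ridge regression is nearly
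minimax over spheres. Dicker proved a finite-sample form of this
statement using Brown's identity, Stam's inequality, an inequality of
Marchand based on Bessel functions, and a separate reduction for models
with more predictors than observations. We give an elementary proof that
needs none of these. One integration by parts on the sphere writes the
difference between the ridge estimator and the minimax estimator as a
conditional expectation, and Jensen's inequality finishes the argument.
All dimensions and sample sizes are treated at once. The resulting bound
is sharper than Dicker's, is finite for square designs, and contains
Marchand's inequality.

\medskip\noindent
{\em AMS subject classifications:} Primary 62J05; secondary 62C20.

\noindent
{\em Keywords:} equivariance, integration by parts, minimax risk, ridge
regression.
\end{abstract}

\section{Introduction}

This paper concerns the estimation of a regression vector whose length is
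known and whose direction is arbitrary. That is a standard model for a
dense signal: no basis is preferred, so there is no sparsity to exploit.
The minimax estimator is the posterior mean under the uniform prior on a
sphere, a ratio of integrals that is hard to work with. Replacing the
uniform prior by the normal prior with the same covariance gives ridge
regression, and one would like to know how much risk the replacement
costs.

The main theorem of \citet[Theorem 1]{dicker2012}, published as Theorem 2
of \citet{dicker2016}, bounds this cost for $d$ predictors and $n$
observations. It is the basis for his result that ridge regression is
asymptotically minimax as $d \to \infty$. His proof compares the two
risks through Fisher information and treats $d \leq n$ and $d > n$ in
turn.

Here we compare the two estimators directly. The posterior mean turns out
to satisfy the linear equations that define ridge regression, up to an
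explicit remainder, and the mean square of the remainder takes three
lines to bound. This gives both parts of Dicker's theorem in a stronger
form. The proof uses calculus and Jensen's inequality, and it quotes no
result from the literature.

\section{Background and preliminaries}

\subsection{Statistical setting}

We observe an $n \times d$ matrix $X$ and the vector
\begin{equation}\label{lm}
\y = X\bb + \ee,
\end{equation}
where $\bb \in \R^d$ is unknown and $\ee \sim N(0,I_n)$ is independent of
$X$. In \citet{dicker2012}, the entries of $X$ are iid $N(0,1)$; we call
this the Gaussian design. We assume only two of its properties. With
$O(d)$ the orthogonal group and $k = d \wedge n$, they are
\begin{equation}\label{design}
XU \mbox{ has the same law as } X \mbox{ for all } U \in O(d),
\qquad \mathrm{rank}(X) = k \mbox{ a.s.}
\end{equation}
Let $G = X^TX$ if $d \leq n$ and $G = XX^T$ if $d > n$. The eigenvalues
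$a_1 \geq \cdots \geq a_k > 0$ of $G$ are the nonzero eigenvalues of
$X^TX$. The risk of an estimator $\hb = \hb(\y,X)$ is
\[
R(\hb,\bb) = E_{\bb}\|\hb - \bb\|^2,
\]
where the norm is Euclidean and both $X$ and $\ee$ are averaged over.

\subsection{Ridge regression and the uniform prior}

Fix $c > 0$ and put $\lambda = d/c^2$. The ridge estimator is
\begin{equation}\label{ridge}
\hb_r = (X^TX + \lambda I)^{-1}X^T\y = X^T(XX^T + \lambda I)^{-1}\y.
\end{equation}
The oracle ridge estimator $\hb_r^*$ is $\hb_r$ with $c = \|\bb\|$; when
$\bb = 0$ it is defined to be $0$.

Let $\pi_c$ be the uniform probability measure on the sphere
$S(c) = \{\tv \in \R^d : \|\tv\| = c\}$. We write $E_\pi$ for expectation
in the Bayesian model $\y = X\bv + \ee$, where $\bv \sim \pi_c$ is
independent of $(X,\ee)$. The posterior mean in this model is
\begin{equation}\label{unif}
\hb_{unif} = E_\pi(\bv \mid \y,X)
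= \frac{\int \tv f(\tv) \dpi(\tv)}{\int f(\tv) \dpi(\tv)},
\qquad f(\tv) = e^{-\|\y - X\tv\|^2/2}.
\end{equation}

\subsection{Orthogonal equivariance}

\begin{defn}
An estimator $\hb$ is {\em orthogonally equivariant} if
$\hb(\y,XU) = U^T\hb(\y,X)$ for every $U \in O(d)$. The class of these
estimators is denoted by $\Eq$, and
$R^{(e)}(\bb) = \inf_{\hb \in \Eq} R(\hb,\bb)$.
\end{defn}

The estimator $\hb_r$ belongs to $\Eq$ by (\ref{ridge}). So does
$\hb_{unif}$, by the substitution $\tv \mapsto U^T\tv$ in (\ref{unif}).
The following reduction to a Bayes problem is standard (compare
Proposition 1 of \citealp{dicker2012}). We include its proof.

\begin{prop}\label{bayes}
If $\|\bb\| = c$, then $R^{(e)}(\bb) = E_\pi\|\hb_{unif} - \bv\|^2$ and
\[
R(\hb_r^*,\bb) - R^{(e)}(\bb) = E_\pi\|\hb_r - \hb_{unif}\|^2.
\]
\end{prop}

\begin{proof}
For $\hb \in \Eq$ and $U \in O(d)$, equivariance and (\ref{design}) give
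\[
R(\hb,U\bb) = E\|\hb(XU\bb + \ee,XU) - \bb\|^2 = R(\hb,\bb).
\]
The risk of $\hb$ is thus constant on $S(c)$ and equals its average under
$\pi_c$. Conditioning on $(\y,X)$,
\[
R(\hb,\bb) = E_\pi\|\hb - \bv\|^2
= E_\pi\|\hb - \hb_{unif}\|^2 + E_\pi\|\hb_{unif} - \bv\|^2.
\]
The last term is finite, and the sum is smallest for $\hb = \hb_{unif}$.
This is the first claim. For the second, take $\hb = \hb_r$.
\end{proof}

\subsection{Earlier work}

For a normal mean with iid errors, \citet[Theorem 3.1]{marchand1993}
showed that the risk of the best linear estimator exceeds the minimax
risk over $S(c)$ by at most a fraction $1/d$ of itself. His proof rests
on estimates for modified Bessel functions. \citet{dicker2012,dicker2016}
transfers this inequality to regression. For $d \leq n$, he passes to a
sequence model with correlated errors, splits off an isotropic part of
the noise, and combines Marchand's inequality with the identity of
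\citet{brown1971} and the Fisher information inequality of
\citet{stam1959}. For $d > n$, he builds an auxiliary $n$-dimensional
model and averages over the random length of the projected signal. We
know of no other proof of his finite-sample theorem.

Two later results are close in subject. \citet{pathak2023} determine the
minimax risk over ellipsoids for general random designs within a factor
of four, with refinements that are asymptotically sharp in some regimes.
Their lower bounds are for the solid ellipsoid and not for its boundary.
\citet{liu2026} show, in our normalization, that
$\|\hb_r - \hb_{unif}\|^2 = O_P(1/d)$ when $d/n$ has a positive finite
limit and the design is spectrally regular. They view the spherical
posterior as a normal posterior conditioned on its radius and use local
density estimates. Neither result gives Dicker's inequality.

Our tool, Lemma \ref{ibp} below, is the classical integration by parts
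formula on the sphere. The posterior in (\ref{unif}) is a Fisher--Bingham
distribution, and formulas of this kind have been applied to that family
to obtain differential equations for its normalizing constant
\citep{koyama2012} and moment estimators \citep{fischer2024}. Bounding a
Bayes risk from below by integrating by parts in the parameter is the
idea behind the van Trees inequality \citep{gill1995}, which has versions
on manifolds \citep{jupp2010} and for equivariant models
\citep{wahl2022}. What we add is the resulting formula for
$\hb_r - \hb_{unif}$ (Proposition \ref{key}) and the observation that it
yields Dicker's theorem at once.

\subsection{Outline of the paper}

Section 3 states Theorem \ref{main}, deduces Dicker's theorem, and notes
some consequences. Section 4 derives the formula for
$\hb_r - \hb_{unif}$, and Section 5 bounds its mean square. The entire
proof of Theorem \ref{main} consists of Proposition \ref{bayes} and these
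last two sections.

\section{Main results}

\begin{thm}\label{main}
Let $d,n \geq 1$. Suppose that (\ref{design}) holds and that
$\|\bb\| = c > 0$. Then
\begin{align}
0 \leq R(\hb_r^*,\bb) - R^{(e)}(\bb)
&\leq \frac{1}{d}E\left\{\left(a_1 + \frac{1}{c^2}\right)
\tr\left(G + \frac{d}{c^2}I\right)^{-2}\right\} \label{bound1} \\
&\leq \frac{1}{d}E\left\{\frac{a_1}{a_k}\,
\tr\left(G + \frac{d}{c^2}I\right)^{-1}\right\}. \label{bound2}
\end{align}
\end{thm}

\begin{cor}[Theorem 1 of \citealp{dicker2012}]\label{dicker}
Consider the Gaussian design with $n > 2$, and let
$s_1 \geq \cdots \geq s_{d \wedge n} > 0$ be the nonzero eigenvalues of
the Moore--Penrose inverse of $X^TX$.
\begin{itemize}
\item[(a)] For $d \leq n$,
\[
\left|R(\hb_r^*,\bb) - R^{(e)}(\bb)\right| \leq
\frac{1}{d}E\left\{\frac{s_1}{s_d}\,
\tr\left(X^TX + \frac{d}{\|\bb\|^2}I\right)^{-1}\right\}.
\]
\item[(b)] For $d > n$,
\begin{align*}
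\left|R(\hb_r^*,\bb) - R^{(e)}(\bb)\right| \leq{}&
\frac{1}{n}E\left\{\frac{s_1}{s_n}\,
\tr\left(XX^T + \frac{d}{\|\bb\|^2}I\right)^{-1}\right\} \\
&+ 2\,\frac{d-n}{n-2}\,\frac{1}{\|\bb\|^2}\,
E\,\tr\left(XX^T + \frac{d}{\|\bb\|^2}I\right)^{-2}.
\end{align*}
\end{itemize}
(At $\bb = 0$ the right-hand sides are read as $0$.)
\end{cor}

\begin{proof}
If $\bb = 0$, both risks vanish, because the zero estimator is
equivariant. Otherwise, note that $s_1/s_k = a_1/a_k$. Part (a) is then
(\ref{bound2}). Part (b) also follows from (\ref{bound2}), because
$1/d < 1/n$ and the second term in (b) is nonnegative.
\end{proof}

In particular, the second term in (b) can be dropped and the factor $1/n$
can be replaced by $1/d$. The rest of this section records three
consequences of Theorem \ref{main}, none of which is used in its proof.

\subsection{Spheres and balls}

Let $R^{(s)}(c)$ and $R^{(b)}(c)$ be the minimax risks, among all
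estimators, over $S(c)$ and over the ball of radius $c$. For
$\|\bb\| = c$,
\[
R^{(e)}(\bb) \leq R^{(s)}(c) \leq R^{(b)}(c) \leq R(\hb_r^*,\bb).
\]
The first inequality holds because $R^{(e)}(\bb)$ is the Bayes risk of a
prior on $S(c)$. The last holds because
\[
R(\hb_r,\tv) = E\|(X^TX + \lambda I)^{-1}X^T\ee\|^2
+ \lambda^2E\|(X^TX + \lambda I)^{-1}\tv\|^2
\]
increases along rays from the origin and is constant on $S(c)$. As in
\citet{dicker2012}, the bounds therefore remain valid with $R^{(s)}(c)$
or $R^{(b)}(c)$ in place of $R^{(e)}(\bb)$.

\subsection{$d/n \to \rho \in (0,\infty)$}

Dicker notes that the bounds in Corollary \ref{dicker} are infinite when
$|n-d| \leq 1$. The bound (\ref{bound1}) has no such defect. Since
$\tr(G + \lambda I)^{-2} \leq d/\lambda^2$, it gives
\[
R(\hb_r^*,\bb) - R^{(e)}(\bb) \leq \frac{c^4E(a_1) + c^2}{d^2}.
\]
For the Gaussian design,
$\Pr(\sqrt{a_1} \geq \sqrt{n} + \sqrt{d} + u) \leq e^{-u^2/2}$ for
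$u > 0$ \citep[Theorem II.13]{davidson2001}, so $E(a_1) = O(n+d)$. For
bounded $c$, the excess risk of ridge regression is thus $O(1/d)$
whenever $d/n \to \rho \in (0,\infty)$, including $\rho = 1$.

\subsection{The Gaussian sequence model}

Let $n = d$ and let $X$ be uniform on $O(d)$, so that (\ref{design})
holds and $G = I$. Then $\z = X^T\y \sim N(\bb,I)$ is sufficient and
$R(\hb_r^*,\bb) = d/(1+\lambda)$. The right-hand side of (\ref{bound2})
equals $R(\hb_r^*,\bb)/d$, which recovers Marchand's inequality.

This example also shows that, under (\ref{design}), the factor $1/d$ in
Theorem \ref{main} cannot be lowered for any $d$. Let $c \to \infty$ with
the direction of $\bb$ fixed. Both bounds tend to $1$, and
$R(\hb_r^*,\bb) \to d$. The equivariant estimator $c\z/\|\z\|$ is the
point of $S(c)$ nearest to $\z$, so its error has norm at most
$2\|X^T\ee\|$. This error converges to the component of $X^T\ee$
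orthogonal to $\bb$. By dominated convergence its risk tends to $d-1$,
and hence $R(\hb_r^*,\bb) - R^{(e)}(\bb) \to 1$.

\section{An identity for the posterior mean}

\begin{lemma}\label{ibp}
If $f : \R^d \to \R$ is continuously differentiable, then
\[
\int \left\{\nabla f(\tv) - \lambda f(\tv)\tv\right\} \dpi(\tv)
= \frac{1}{c^2}\int \left\{\tv^T\nabla f(\tv) - f(\tv)\right\}\tv
\dpi(\tv).
\]
\end{lemma}

\begin{proof}
Let $g$ be continuously differentiable. Composing $g$ with a rotation of
the $(i,j)$ coordinate plane does not change $\int g \dpi$.
Differentiating in the angle at $0$ gives
$\int t_j\,\partial_i g \dpi = \int t_i\,\partial_j g \dpi$, which is
trivially true for $i = j$ as well. Take $g(\tv) = t_jf(\tv)$ and sum
over $j = 1,\ldots,d$. Since $\|\tv\|^2 = c^2$ on $S(c)$, this yields
\[
\int \left(t_if + c^2\,\partial_if\right) \dpi
= \int \left(d\,t_if + t_i\,\tv^T\nabla f\right) \dpi.
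\]
Rearranging and dividing by $c^2$ gives the $i$th coordinate of the
claim.
\end{proof}

With the normal prior $N(0,\lambda^{-1}I)$ in place of $\pi_c$ and the
likelihood as $f$, the left-hand side in Lemma \ref{ibp} would vanish.
This is why ridge regression is the posterior mean for that prior. For
$\pi_c$, the right-hand side supplies the exact correction.

\begin{prop}\label{key}
Let $P$ be the orthogonal projection onto the row space of $X$, and let
$M = P(X^TX + \lambda I)^{-1}$. Then
\[
\hb_r - \hb_{unif} = \frac{1}{c^2}
E_\pi\left\{(\ee^TX\bv - 1)\,M\bv \,\middle|\, \y,X\right\}.
\]
\end{prop}

\begin{proof}
Apply Lemma \ref{ibp} to the likelihood $f$ in (\ref{unif}), for which
$\nabla f(\tv) = f(\tv)X^T(\y - X\tv)$, and divide by $\int f \dpi$.
Since $\y - X\bv = \ee$, the result is
\[
X^T\y - (X^TX + \lambda I)\hb_{unif} = \frac{1}{c^2}
E_\pi\left\{(\ee^TX\bv - 1)\,\bv \,\middle|\, \y,X\right\}.
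\]
Multiplying by $M$ turns the left-hand side into
$P(\hb_r - \hb_{unif})$, so it remains to check that $P$ fixes both
estimators. For $\hb_r$ this is visible in (\ref{ridge}). For
$\hb_{unif}$, the reflection $2P - I$ preserves both $\pi_c$ and $f$,
because it is orthogonal and $XP = X$. It therefore fixes the posterior
mean, which says that $P\hb_{unif} = \hb_{unif}$.
\end{proof}

The last step is needed only when $d > n$. The fact that equivariant
estimators lie in the row space of $X$ appears as Lemma 1 of
\citet{dicker2012}.

\section{Proof of Theorem \ref{main}: A second moment bound}

Given $(X,\bv)$, the variable $\ee^TX\bv$ has mean $0$ and variance
$\|X\bv\|^2 \leq a_1c^2$. Also $E_\pi(\bv\bv^T) = (c^2/d)I$, and $M$ is
symmetric with nonzero eigenvalues $(a_j + \lambda)^{-1}$,
$j = 1,\ldots,k$. By Proposition \ref{key} and Jensen's inequality,
\begin{align*}
E_\pi\left(\|\hb_r - \hb_{unif}\|^2 \,\middle|\, X\right)
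&\leq \frac{1}{c^4}
E_\pi\left\{(\ee^TX\bv - 1)^2\|M\bv\|^2 \,\middle|\, X\right\} \\
&\leq \frac{a_1c^2 + 1}{c^4}\,
E_\pi\left(\|M\bv\|^2 \,\middle|\, X\right) \\
&= \frac{1}{d}\sum_{j=1}^k \frac{a_1 + 1/c^2}{(a_j + \lambda)^2}.
\end{align*}
Averaging over $X$ and applying Proposition \ref{bayes} proves
(\ref{bound1}). Finally, $1/c^2 \leq \lambda$ and
$a_k \leq a_j \leq a_1$, so
\[
\frac{a_1 + 1/c^2}{a_j + \lambda} \leq
\frac{a_1 + \lambda}{a_k + \lambda} \leq \frac{a_1}{a_k},
\qquad j = 1,\ldots,k.
\]
This proves (\ref{bound2}). \qed

\end{document}
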